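# Slow Dimers in the Resonant p-Wave Fermi Gas: How the Bulk Viscosity Grows with the Effective Range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the hydrodynamic bulk viscosity $\zeta$ of a spin-polarized Fermi gas near a $p$-wave resonance, to leading order at large effective range $R_1$ and at any temperature in the normal phase. The known high-temperature result falls off as $R_1^{-2}$. We find instead that $\zeta$ grows linearly with $R_1$. The medium binds the threshold dimer, so the number of dimers can relax only through rare inelastic collisions. At resonance and high temperature we obtain $\zeta=0.672\,z^3R_1/\lambda_T^2$, with the constant in closed form. Here $z$ is the fugacity and $\lambda_T$ the thermal wavelength. At negative scattering volume the dimer can become unstable, and the law then changes to $\zeta\propto R_1^{1/2}$. We also give the width and weight of the corresponding peak in the spectral function.

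*Introduction*— A scale-invariant gas can be compressed uniformly without producing entropy, so its bulk viscosity vanishes [1]. In a resonant gas, $\zeta$ therefore measures how the remaining scattering parameters break this symmetry. For identical fermions these parameters are the scattering volume $a_1$ and the effective range $R_1$, defined by

$$k^3\cot\delta_1(k)=-\frac1{a_1}-R_1k^2+\cdots. \tag{1}$$

The parameter $R_1$ is a wave number, and it is large when the force has a short range.

Maki and Zhang [2] added the effective range to the high-temperature theory of the bulk viscosity [3]. At the $p$-wave resonance, for $T\ll R_1^2$ and to second order in $z$, they found

$$\zeta^{(2)}=\frac{2^{5/2}}{3}\,\frac{z^2}{R_1^2\lambda_T^5},\qquad \lambda_T=\sqrt{2\pi\beta}, \tag{2}$$

where $\beta=1/T$ and $\hbar=m=k_B=1$. A fugacity expansion at fixed frequency can, however, miss slow modes [4]. Fujii and Enss resummed such modes for zero-range $s$-wave interactions [5]. They showed that bound pairs then need their own kinetic equation, whose solution they left open. Later work on the three-dimensional $p$-wave gas treated the shear viscosity and the thermal conductivity [6]. To our knowledge, its bulk viscosity has not been calculated beyond Ref. [2].

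In this Letter we obtain the hydrodynamic bulk viscosity of this gas for $R_1\to\infty$, throughout the normal phase. It exceeds Eq. (2) by three powers of $R_1$. Scale symmetry is broken at order $R_1^{-1}$, the dimer number relaxes at a rate of order $R_1^{-3}$, and $\zeta$ is the square of the first divided by the second. Bulk viscosity from a slow reaction is the mechanism of Mandelstam and Leontovich [7], and it also operates in scalar field theory and the pion gas [8]. Our task is to identify the slow reaction at the $p$-wave resonance and to calculate its rate and its effect on the pressure.

*General setup*— We use the two-channel model of Refs. [2,9], with atoms $\psi$ and dimers $d_i$ of polarization $i=x,y,z$:

$$H=\sum_{\bf p}\frac{p^2}{2}\psi^\dagger_{\bf p}\psi_{\bf p}+\sum_{{\bf Q},i}\Big(\frac{Q^2}{4}+\nu_0\Big)d^\dagger_{{\bf Q}i}d_{{\bf Q}i}+H_{\rm int},$$

$$H_{\rm int}=\frac{h}{2\sqrt V}\sum_{{\bf Q},i}\sum_{k<\Lambda}k_i\,d^\dagger_{{\bf Q}i}\,\psi_{{\bf Q}/2+{\bf k}}\,\psi_{{\bf Q}/2-{\bf k}}+{\rm h.c.} \tag{3}$$

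The coupling $g$ of Ref. [2] is given by $h^2=12g^2$. The two-body $T$ matrix is $24\pi\,{\bf k}\cdot{\bf k}'/(a_1^{-1}+R_1k^2+ik^3)$, with

$$R_1=\frac{24\pi}{h^2}+\frac{2\Lambda}{\pi},\qquad \frac1{a_1}=\frac{2\Lambda^3}{3\pi}-\frac{24\pi\nu_0}{h^2}. \tag{4}$$

Reference [2] calls $R_1\to0$ the zero-range limit. Since $R_1>2\Lambda/\pi$, a short range requires large $R_1$, and this is the regime we study. We send $R_1\to\infty$ at fixed $a_1$, $\Lambda$, $T$ and $z$, with $\Lambda\lambda_T\gg1$.

In this limit $h^2\simeq24\pi/R_1$ is small and $\nu_0=O(h^2)$. At zeroth order the gas is an ideal, scale-invariant mixture with occupations

$$f_p=\frac1{z^{-1}e^{\beta p^2/2}+1},\qquad g_Q=\frac1{z^{-2}e^{\beta Q^2/4}-1}. \tag{5}$$

Its densities are $n_A=\int_{\bf p}f_p$, $n_D=3\int_{\bf Q}g_Q$ and $n=n_A+2n_D$, where $\int_{\bf p}=\int d^3p/(2\pi)^3$. The normal phase is the whole range $0<z<1$.

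We remove $H_{\rm int}$ order by order with a unitary transformation. This is possible even at resonance, because the admixture amplitude $hk_i/k^2$ is square integrable at $k=0$. From here on, atoms and dimers are the dressed particles. The transformed Hamiltonian contains energy shifts and elastic scattering at order $h^2$, and it changes the dimer number at order $h^3$. We describe the resulting dynamics by the Boltzmann equation with golden-rule rates, as is standard at weak coupling [8]. The results below are the leading asymptotic terms in this framework, and we do not claim mathematical control of the remainders.

*Binding of the dimer in the medium*— The second-order shift of the energy density is

$$\delta\varepsilon=-\frac{h^2}{2}\int_{\bf Q}\int_{\bf k}\sum_i\hat k_i^2\,\big[g_{{\bf Q}i}(1-f_+-f_-)-f_+f_-\big], \tag{6}$$

where $f_\pm=f_{{\bf Q}/2\pm{\bf k}}$. The factor $k^2$ from the vertices has cancelled the energy denominator. The term without $f$ renormalizes $\nu_0$ to $\nu=-1/(a_1R_1)$. For unpolarized dimers the remainder is

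$$W=h^2\Big(\tfrac12n_A^2+\tfrac13n_An_D\Big). \tag{7}$$

Related calculations of the equilibrium properties appear in Ref. [10].

Varying Eq. (6) gives the quasiparticle shifts. Every atom is shifted by $h^2(n_A+n_D/3)$. A dimer is shifted by $\nu$ plus an eigenvalue of the matrix $h^2\int_{\bf p}f_p\,\hat k_i\hat k_j$, where ${\bf k}={\bf p}-{\bf Q}/2$. We write these eigenvalues as $h^2n_AA_m(Q)$, so that $0\le A_m\le1$. The energy available for the decay of a dimer into two atoms is then

$$\Delta_m(Q)=-\frac1{a_1R_1}-\frac{24\pi}{R_1}\Big[\big(2-A_m(Q)\big)n_A+\tfrac23n_D\Big]. \tag{8}$$

It is negative for every momentum and polarization provided that

$$a_1^{-1}>-8\pi(3n_A+2n_D). \tag{9}$$

This range includes the resonance. The quasiparticle widths are $O(h^4)$, much smaller than $|\Delta_m|=O(h^2)$. The medium therefore binds the dimer and closes its two-body decay. We assume Eq. (9) until stated otherwise.

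*Relaxation of the dimer number*— Elastic atom–atom and atom–dimer collisions occur at rates of order $h^4$. They relax everything except the momentum, the energy and the two separate particle numbers.

The dimer number changes through tree diagrams with three vertices. Connectedness allows only two reactions, $A+D\leftrightarrow3A$ and $2D\leftrightarrow D+2A$.

In the first, a dimer ${\bf Q}$ emits an atom. Its other constituent joins the incoming atom ${\bf p}$ to form a virtual dimer, which then decays. For final momenta ${\bf p}_1,{\bf p}_2,{\bf p}_3$, the amplitude is a vector in the polarization index. Up to an overall sign it is

$${\bf M}=h^3({\bf F}_1+{\bf F}_2+{\bf F}_3),\qquad {\bf F}_j=\frac{{\bf s}_j\,({\bf t}_j\cdot{\bf k}_j)}{s_j^2\,k_j^2}. \tag{10}$$

The relative momenta at the three vertices are ${\bf s}_1={\bf p}_1-{\bf Q}/2$, ${\bf t}_1=({\bf p}+{\bf p}_1-{\bf Q})/2$ and ${\bf k}_1=({\bf p}_2-{\bf p}_3)/2$, with cyclic permutations for $j=2,3$. Equation (10) is the Born term of the three-body problem treated in Ref. [11]. Those works studied recombination at low energy, whereas we need energies far above the dimer binding energy.

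In the second reaction, two dimers ${\bf Q}_1,{\bf Q}_2$ each emit an atom and the remaining constituents fuse:

$$M_{ijl}=h^3\Big[\frac{s_i\,s'_j\,t_l}{s^2s'^2}-({\bf p}_1\leftrightarrow{\bf p}_2)\Big]. \tag{11}$$

Here ${\bf s}={\bf p}_1-{\bf Q}_1/2$, ${\bf s}'={\bf p}_2-{\bf Q}_2/2$ and ${\bf t}=({\bf Q}_1-{\bf p}_1-{\bf Q}_2+{\bf p}_2)/2$.

In equilibrium, the number of breakup events per unit time and volume is

$$\begin{aligned}\Gamma=h^6\gamma={}&\frac1{3!}\int d\Phi\,|{\bf M}|^2\,g_Qf_p\prod_{j=1}^3(1-f_{p_j})\\&+\frac1{2!\,2!}\int d\Phi\sum_{ijl}|M_{ijl}|^2\,g_{Q_1}g_{Q_2}(1+g_{Q'})\prod_{j=1}^2(1-f_{p_j}).\end{aligned} \tag{12}$$

The measure $d\Phi$ integrates over the five momenta with $(2\pi)^4$ times the energy and momentum delta functions, and ${\bf Q}'$ is the final dimer momentum.

Energy conservation gives $t_j^2=s_j^2+k_j^2$ in Eq. (10) and $t^2=s^2+s'^2$ in Eq. (11). The squared amplitudes are thus bounded by sums of inverse squares of relative momenta, which are integrable. Hence $\gamma$ is finite, positive and independent of $R_1$. The shifts $\Delta_m$ matter only for relative momenta below $|\Delta_m|^{1/2}$, a region that makes up a fraction $O(R_1^{-1/2})$ of Eq. (12).

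Since $h^6\ll h^4$, the gas reaches kinetic equilibrium long before chemical equilibrium. It is then described by $n$, $\varepsilon$ and $n_D$, with separate chemical potentials $\mu_A$ and $\mu_D$. By detailed balance, the reactions change $n_D$ at the rate $-\Gamma\mathcal A$, to first order in $\mathcal A=\beta(\mu_D-2\mu_A)$.

*Bulk viscosity at large effective range*— We need two thermodynamic derivatives at fixed $n$ and $\varepsilon$. The first is $X=\partial P/\partial n_D$. If $\varepsilon_{\rm kin}$ is the kinetic energy density, then $\varepsilon=\varepsilon_{\rm kin}+\nu n_D+W$ and $P=\frac23\varepsilon_{\rm kin}+W$. It follows that $P=\frac23\varepsilon-\frac23\nu n_D+\frac13W$. Using $n_A=n-2n_D$, we obtain

$$X=-\frac{8\pi}{3R_1}\Big(5n_A+2n_D-\frac1{4\pi a_1}\Big). \tag{13}$$

The second derivative, $\chi=\partial n_D/\partial\mathcal A$, is needed only for the ideal mixture. It is the variance of the dimer number, per volume, at fixed total number and energy. The grand-canonical variances per volume are $\chi_A=\int_{\bf p}f_p(1-f_p)$ for the atoms, $\chi_D=3\int_{\bf Q}g_Q(1+g_Q)$ for the dimers, and $\frac{15}4TP$ for the energy. The covariances of the two numbers with the energy are $\frac32Tn_A$ and $\frac32Tn_D$. Imposing the two constraints gives

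$$\chi=\frac{5\beta P\chi_A\chi_D-3(n_A^2\chi_D+n_D^2\chi_A)}{5\beta P(\chi_A+4\chi_D)-3n^2}. \tag{14}$$

Now let the gas expand at a small rate $\theta=\nabla\cdot{\bf u}$. The balance equations are

$$\dot n=-n\theta,\qquad \dot\varepsilon=-(\varepsilon+P)\theta,\qquad \dot n_D=-n_D\theta-\Gamma\mathcal A .$$

The entropy density obeys $ds=\beta\,d\varepsilon-\beta\mu_A\,dn-\mathcal A\,dn_D$. Its Maxwell relations, together with the Gibbs–Duhem relation, imply

$$\beta X=\big[(\varepsilon+P)\,\partial_\varepsilon+n\,\partial_n+n_D\,\partial_{n_D}\big]\mathcal A .$$

Therefore $\dot{\mathcal A}=-\beta X\theta-\Gamma\mathcal A/\chi$. The pressure differs from its equilibrium value by $X\chi\mathcal A$, which by definition equals $-\zeta(\omega)\theta$. Solving for $\mathcal A$ gives

$$\zeta(\omega)=\frac{\beta X^2\chi\,\tau}{1-i\omega\tau},\qquad \tau=\frac{\chi}{\Gamma}\propto R_1^3. \tag{15}$$

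At zero frequency this is our main result:

$$\boxed{\;\zeta=R_1\,\frac{\beta\chi^2}{1944\,\pi\gamma}\Big(5n_A+2n_D-\frac1{4\pi a_1}\Big)^2\;} \tag{16}$$

Every factor after $R_1$ is independent of $R_1$, and the formula holds for all $0<z<1$ in the range (9). At resonance the coefficient is strictly positive.

The other kinetic modes do not compete with Eq. (16). They couple to the pressure at order $h^2$, because the ideal mixture is scale invariant, and they decay at rates of order $h^4$. Their contribution is $O(R_1^0)$. Loop corrections to Eqs. (12) and (13) are smaller by $\Lambda/R_1$.

At high temperature the coefficient can be evaluated completely. For $z\to0$ we have $n_A=z/\lambda_T^3$ and $\chi=n_D=6\sqrt2\,z^2/\lambda_T^3$, and only the first line of Eq. (12) survives.

In the center-of-mass frame the collision energy is $E=3p^2/4$. We write the average of $|{\bf M}|^2$ over the final states as $h^6I/p^2$. The three-body phase space is $(4/3)^{3/2}E^2/(64\pi^2)$. Including the factor $1/3!$ and the average over three polarizations, the rate constant for breakup is $8\sqrt3\,\pi IE/R_1^3$. With $\langle E\rangle=3T/2$ this gives

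$$\frac1\tau=\frac{12\sqrt3\,\pi I\,n_AT}{R_1^3}. \tag{17}$$

The Appendix shows that

$$\begin{aligned}I&=\frac{442}{3}+\frac{\pi}{18\sqrt3}\Big[13039+\frac{124416}{\sqrt6}\ln(\sqrt2+\sqrt3)-\frac{70713}{\sqrt2}\ln(1+\sqrt2)-26001\ln3\Big]\\&\approx8.594 .\end{aligned} \tag{18}$$

At resonance we therefore find

$$\zeta=\frac{200\sqrt2}{9\sqrt3\,\pi I}\,\frac{z^3R_1}{\lambda_T^2}\approx0.672\,\frac{z^3R_1}{\lambda_T^2}. \tag{19}$$

The ratio of Eq. (19) to Eq. (2) is $0.356\,z(R_1\lambda_T)^3$. Thus Eq. (2) describes the static viscosity only at fugacities below about $(R_1\lambda_T)^{-3}$.

The linear law does not depend on the absence of direct atom–dimer forces. When $R_1$ is comparable to $\Lambda$, short-distance physics supplies a coupling $\alpha h^2\int d^3r\,d_i^\dagger d_i\,\psi^\dagger\psi$ with $\alpha$ of order one. Adding it to Eq. (3) has three effects at high temperature. It adds $\alpha h^2n_An_D$ to $W$, shifts $\Delta_m$ by $\alpha h^2n_A$, and adds $\alpha{\bf k}_j/k_j^2$ to ${\bf F}_j$. At resonance the decay stays closed for $\alpha<1$, and Eq. (19) is multiplied by

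$$\Big(1-\frac{3\alpha}5\Big)^2\frac{I}{I(\alpha)},\qquad I(\alpha)\approx8.594+2.484\,\alpha+10.042\,\alpha^2 . \tag{20}$$

We return to $\alpha=0$ and consider scattering volumes for which some $\Delta_m(Q)$ are positive. Those dimers decay with a relative momentum $\Delta_m^{1/2}$, and the golden rule gives

$$\Gamma=\frac{2}{R_1}\sum_m\int_{\bf Q}g_Q\,(1-f_{Q/2})^2\,\big[\max(\Delta_m(Q),0)\big]^{3/2}\propto R_1^{-5/2}. \tag{21}$$

This rate exceeds Eq. (12) but remains slower than the elastic rate. Equations (13)–(15) therefore still apply, and now give $\zeta\propto R_1^{1/2}$.

This regime provides a check. For $z\ll1$ and $n|a_1|\ll1$ the medium shifts are negligible, and our result becomes $\zeta=\frac29\beta n_D\sqrt{R_1/|a_1|}$. The Kubo formula of Ref. [2] is then dominated by the quasibound pole, where its vertex $3/a_1+R_1k^2$ equals $2/a_1$. Integrating across the pole gives $4\beta n_D/(9a_1^2R_1^2\Gamma_0)$, with the vacuum width $\Gamma_0=2\nu^{3/2}/R_1$. The two expressions agree.

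*Spectral function and sum rule*— Equation (15) is a Lorentzian peak. Its contribution to the viscosity sum rule is

$$\int_{-\infty}^{\infty}\frac{d\omega}{\pi}\,{\rm Re}\,\zeta_{\rm peak}(\omega)=\beta X^2\chi\propto R_1^{-2}. \tag{22}$$

At resonance and high temperature this weight is $O(z^4)$, which is why a calculation at order $z^2$ does not see it.

The spectrum at a fixed frequency $0<\omega\ll\Lambda^2$ also follows at all temperatures. The term $H_{\rm int}$ has scaling dimension $5/2$. The trace of the stress tensor is therefore $2H+\frac12H_{\rm int}$, up to terms that are $O(h^2)$ or act only at the cutoff. Inserting this into the Kubo formula gives, to order $1/R_1$,

$${\rm Re}\,\zeta(\omega)=\frac{\sqrt\omega\,(1-e^{-\beta\omega})}{12R_1}\int_{\bf Q}g_Q\,\big\langle(1-f_+)(1-f_-)\big\rangle_{\hat{\bf k}},\qquad k=\sqrt\omega . \tag{23}$$

At high frequency this reduces to $n_D\sqrt\omega/(36R_1)$, the contact tail of Ref. [2].

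The limits $\omega\to0$ and $R_1\to\infty$ thus do not commute. At any fixed nonzero frequency the viscosity vanishes as $R_1\to\infty$, as scale invariance suggests. The static viscosity diverges, because the peak narrows faster than it loses weight.

*Conclusions*— The hydrodynamic bulk viscosity of the resonant $p$-wave gas is set by chemical relaxation between atoms and dimers. It is proportional to $R_1$ when the medium binds the dimer, and to $R_1^{1/2}$ when the dimer can decay. We have given its coefficient throughout the normal phase, and in closed form at high temperature. This supports the view of Ref. [2] that the $p$-wave effective range cannot be dropped from transport, although the hydrodynamic scaling at large $R_1$ is very different from Eq. (2).

As in Ref. [2], we have assumed an isotropic resonance and neglected losses. Decay into trimers or deep dimers is fast in existing experiments [12]. Observing the peak requires a gas whose lifetime exceeds $\tau$.

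*Appendix: The constant $I$*— We work in the center-of-mass frame with $p=1$. Let ${\bf y}={\bf p}_1$, ${\bf y}'={\bf p}_2$ and ${\bf b}=-{\bf p}/2$, and define

$$Y=y^2,\qquad K=1-Y=\tfrac43k_1^2,\qquad S=|{\bf y}-{\bf b}|^2=s_1^2,$$

with primes for particle 2. The energy shell is the five-sphere ${\bf y}\cdot{\bf y}'=\frac34-Y-Y'$. Brackets denote the average over this shell and over $\hat{\bf b}$.

By symmetry, $I=3\langle F_1^2\rangle+6\langle{\bf F}_1\cdot{\bf F}_2\rangle$. Averaging over $\hat{\bf k}_1$ gives $\langle F_1^2\rangle=\frac13\langle1/S+4/(3K)\rangle$. Expanding the scalar products gives $36\,{\bf F}_1\cdot{\bf F}_2=N/(SS'KK')$, where

$$\begin{aligned}N={}&(9-6K-6K'-2S-2S')(9-3K-6K'-2S-4S')\\&\times(9-6K-3K'-4S-2S').\end{aligned} \tag{A1}$$

**Moments.** The Chebyshev polynomials $U_{j-1}(1-2Y)$ are the orthonormal hyperspherical harmonics of zero angular momentum. They obey [13]

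$$\langle U_{j-1}(1-2Y)\,U_{l-1}(1-2Y')\rangle=\delta_{jl}\,\frac{2\sin(2\pi j/3)}{\sqrt3\,j},$$

where the constant is fixed by $Y'=3/4$ at $Y=0$. In this basis the principal value of $1/(Y-\sin^2\vartheta)$ has coefficients $4\cos2j\vartheta$. We sum the series with $\sum_j\sin(jx)/j=(\pi-x)/2$ for $0<x<2\pi$. For $0\le\eta,\eta'<1/4$ and $\sigma=16\pi/(3\sqrt3)$, this gives

$$\Big\langle\frac1{(Y-\eta)(Y'-\eta')}\Big\rangle=\Big\langle\frac1{KK'}\Big\rangle=\sigma,\qquad\Big\langle\frac1{(Y-\eta)K'}\Big\rangle=2\sigma, \tag{A2}$$

together with $\langle1/(Y-\eta)\rangle=4-8\eta$ and $\langle1/K\rangle=4$. Derivatives at $\eta=\eta'=0$ give the finite-part moments of all negative powers of $Y$ and $Y'$. At fixed ${\bf y}$, the mean of $Y'$ is $\frac34-\frac12Y$.

**Residue rule.** Treat $b$ as a parameter in $S$ and $S'$. For $b<1/2$ the four sets on which $S$, $S'$, $K$ or $K'$ vanishes are disjoint, so each average is analytic in $b$. At $b=1/2$ they touch only in pairs. The resulting singularities are uniformly integrable in five dimensions, so the averages are continuous there.

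The Taylor coefficients in $b$ are finite-part averages of Laurent polynomials in $Y,Y'$, divided by $KK'$. Parity excludes delta-function terms in the derivatives of $1/y^2$. We decompose each coefficient into partial fractions, apply Eq. (A2), and resum. For an integrand $\mathcal R(Y,Y')$ already averaged over $\hat{\bf b}$, the result is

$$\langle\mathcal R\rangle=\sigma\,(6r_{11}+3r_{1\infty}+3r_{\infty1}+r_{\infty\infty})+\langle\mathcal R_{\rm pol}\rangle. \tag{A3}$$

The four $r$'s are the coefficients of $1/(KK')$, $1/(KY')$, $1/(YK')$ and $1/(YY')$ in the expansions of $\mathcal R$ about $(1,1)$, $(1,\infty)$, $(\infty,1)$ and $(\infty,\infty)$. The part $\mathcal R_{\rm pol}$ collects the terms of the last expansion with a non-negative power of $Y$ or $Y'$. It is averaged using the conditional mean above and

$$\langle Y^{-1}\rangle=4,\qquad \langle Y^{-2}\rangle=-8,\qquad \langle Y^{-m}\rangle=0\quad(m>2).$$

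We now set $b=1/2$ and write $N=N_0+S'N_1+SN_1'+SS'N_2$. Here $N_0$ is independent of $S$ and $S'$, $N_1$ is independent of $S$, and $N_1'$ is its mirror image.

**The term $N_2$.** We have $N_2=396-228(K+K')-56(S+S')$ and $\langle S\rangle_{\hat b}=\frac54-K$. Hence

$$\langle N_2/(KK')\rangle=256\sigma-1376. \tag{A4}$$

**The term $N_1$.** With $w=Y+\frac14$, the direction averages are

$$\langle1/S\rangle_{\hat b}=\phi_0=\int_0^1\frac{dx}{Y-x^2/4},\qquad \langle b_i/S\rangle_{\hat b}=\phi_1y_i,$$

$$\langle b_ib_j/S\rangle_{\hat b}=\tfrac1{12}\phi_0\delta_{ij}+\phi_2\big(y_iy_j-\tfrac13Y\delta_{ij}\big),$$

where $\phi_1=(w\phi_0-1)/(2Y)$ and $\phi_2=(6w\phi_1-\phi_0)/(8Y)$. At $Y=1$, $\phi_0=\ell\equiv\ln3$. At large $Y$,

$$\phi_0\simeq\frac1Y+\frac1{12Y^2},\qquad \phi_1\simeq\frac1{6Y^2},\qquad \phi_2\simeq\frac1{30Y^3}.$$

Using $S'=\frac54-K'-2{\bf y}'\cdot{\bf b}$ and ${\bf y}\cdot{\bf y}'=K'-w$, Eq. (A3) gives the following averages.

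| Monomial $q$ | Coefficient in $N_1$ | $\langle q/(SKK')\rangle$ |
|---|---|---|
| $1$ | $-648$ | $3\sigma\ell$ |
| $K$ | $756$ | $2\sigma$ |
| $K^2$ | $-216$ | $\frac{11}{6}\sigma-4$ |
| $S'$ | $180$ | $\sigma\big(\frac{135}{16}\ell-\frac{15}{4}\big)-8$ |
| $KS'$ | $-108$ | $\frac{19}{6}\sigma-\frac23$ |
| $S'^2$ | $-16$ | $\sigma\big(\frac{12393}{512}\ell-\frac{2085}{128}\big)-21$ |
| $K'$ | $702$ | $8$ |
| $KK'$ | $-414$ | $\frac{10}{3}$ |
| $K'^2$ | $-180$ | $\frac{13}{3}$ |
| $K'S'$ | $-96$ | $7$ |

The row $KK'$ gives $\langle1/S\rangle=10/3$, so $\langle F_1^2\rangle=26/9$. Summing all rows gives

$$\langle N_1/(SKK')\rangle=\sigma\Big(\frac{2877}8-\frac{26001}{32}\ell\Big)+2616. \tag{A5}$$

**The term $N_0$.** A Feynman parameter gives Dalitz's integral [14],

$$\Big\langle\frac1{SS'}\Big\rangle_{\hat b}=\int_0^1\frac{dx}{(Y-b^2)(Y'-b^2)+(1-x^2)\,b^2|{\bf y}-{\bf y}'|^2}.$$

In terms of $\xi=(4Y-1)/3$, the direction average of $N_0/(SS'KK')$ is

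$$\mathcal R=\frac{72(\xi+\xi')(1+\xi+2\xi')(1+2\xi+\xi')}{(1-\xi)(1-\xi')}\int_0^1\frac{dx}{\xi\xi'+(1-x^2)(\xi+\xi')}.$$

Define $L_1=\ln(\sqrt2+\sqrt3)/\sqrt6$ and $L_2=\ln(1+\sqrt2)/\sqrt2$. Then

$$r_{11}=1296\int_0^1\frac{dx}{3-2x^2}=1296L_1,\qquad r_{\infty\infty}=432,$$

$$r_{1\infty}=r_{\infty1}=-\frac{81}2\int_0^1dx\Big[\frac{16}{2-x^2}+\frac8{(2-x^2)^2}+\frac2{(2-x^2)^3}\Big]=-\frac{243}{32}(13+97L_2).$$

Up to terms with zero average,

$$\mathcal R_{\rm pol}=72\big[\xi'(2\xi^{-2}+\tfrac23\xi^{-3})+7\xi^{-1}+6\xi^{-2}\big]+(\xi\leftrightarrow\xi').$$

The conditional mean of $\xi'$ is $(1-\xi)/2$, while $\langle\xi^{-1}\rangle=3/2$ and $\langle\xi^{-2}\rangle=-9/2$. Hence $\langle\mathcal R_{\rm pol}\rangle=-3024$.

**The sum.** Adding $\langle\mathcal R\rangle$, twice Eq. (A5), and Eq. (A4) gives

$$36\langle{\bf F}_1\cdot{\bf F}_2\rangle=832+\frac{\sigma}{16}\big[13039+124416L_1-70713L_2-26001\ell\big]\approx-0.437.$$

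Together with $3\langle F_1^2\rangle=26/3$, this is Eq. (18).

For Eq. (20), let ${\bf G}_j={\bf k}_j/k_j^2$. The same moments give $\langle G_1^2\rangle=16/3$, $\langle{\bf G}_1\cdot{\bf G}_2\rangle=\sigma-32/3$ and $\langle{\bf F}_1\cdot{\bf G}_1\rangle=4/3$. The table gives

$$\begin{aligned}-36\langle{\bf F}_1\cdot{\bf G}_2\rangle&=\Big\langle\frac{(9-12K'-8S-4S')(9-3K-6K'-2S-4S')}{SKK'}\Big\rangle\\&=32+\sigma\Big(\frac{729}{32}\ell-\frac{213}8\Big).\end{aligned}$$

Then $I(\alpha)=I+\alpha\,\big(8+12\langle{\bf F}_1\cdot{\bf G}_2\rangle\big)+\alpha^2(6\sigma-48)$.

**References**

[1] D. T. Son, Phys. Rev. Lett. **98**, 020604 (2007).

[2] J. Maki and S. Zhang, Phys. Rev. Lett. **125**, 240402 (2020); arXiv:2005.02252.

[3] Y. Nishida, Ann. Phys. **410**, 167949 (2019); T. Enss, Phys. Rev. Lett. **123**, 205301 (2019); J. Hofmann, Phys. Rev. A **101**, 013620 (2020).

[4] K. Fujii and Y. Nishida, Phys. Rev. A **102**, 023310 (2020).

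[5] K. Fujii and T. Enss, Ann. Phys. **453**, 169296 (2023); arXiv:2208.03353.

[6] J. Maki and T. Enss, Phys. Rev. A **107**, 023317 (2023).

[7] L. D. Landau and E. M. Lifshitz, *Fluid Mechanics*, 2nd ed. (Pergamon, 1987), §81.

[8] S. Jeon and L. G. Yaffe, Phys. Rev. D **53**, 5799 (1996); E. Lu and G. D. Moore, arXiv:1102.0017.

[9] V. Gurarie and L. Radzihovsky, Ann. Phys. **322**, 2 (2007).

[10] J. Yao and S. Zhang, Phys. Rev. A **97**, 043612 (2018); S. Ding and S. Zhang, Phys. Rev. Lett. **123**, 070404 (2019).

[11] M. Jona-Lasinio, L. Pricoupenko, and Y. Castin, Phys. Rev. A **77**, 043611 (2008); S. Zhu, Z. Yu, and S. Zhang, arXiv:2201.00962.

[12] J. Levinsen, N. R. Cooper, and V. Gurarie, Phys. Rev. A **78**, 063616 (2008).

[13] J. Raynal and J. Revai, Nuovo Cimento A **68**, 612 (1970).

[14] R. H. Dalitz, Proc. R. Soc. London A **206**, 509 (1951).
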